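\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Stability of Hawking Radiation under Enhanced Horizon Fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the radiation of a Schwarzschild black hole whose geometry
fluctuates within a bounded distance of the horizon. The fluctuation need
not be spherical, slow, or decaying in time, and backscattering is fully
retained. We prove that if the metric and finitely many of its derivatives
are changed by at most a small amount $\epsilon$, then the two-point
function of a massless scalar field stays within $O(\epsilon)$ of its value
in the Unruh state for all time. Outgoing wave packets therefore have
Hawking's occupation number up to $O(\epsilon)$, however late they are
emitted and however long they last. The expansion in powers of the
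fluctuation has no secular or transplanckian growth at any order. The proof
rests on an exact flux formula in which the blueshifted modes enter only
through a weak norm. For the Gaussian fluctuations produced by highly
squeezed gravitons, the mean spectrum changes only at second order.
\end{abstract}

\pacs{04.70.Dy, 04.62.+v, 04.60.Bc}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper concerns the effect of spacetime geometry fluctuations on black
hole radiance, and its basic tool is the two-point function of the radiated
field. Two questions should be kept apart at the outset. One is whether the
fluctuations disturb the outgoing rays near the horizon, and the other is
whether they disturb the radiation which reaches a distant observer. The
rays in Hawking's derivation~\cite{Hawking} lie exponentially close to the
horizon, so even a tiny fluctuation can decide whether a given ray escapes.
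We will prove that the radiation is nevertheless stable. Our setting is a
quantized scalar field on a classical, possibly random, metric near that of
Schwarzschild. This is the appropriate regime for fluctuations driven by
highly squeezed states.

Horizon fluctuations have been examined from many points of
view~\cite{FS97,BFP99,BFP00,Parentani,Marolf,TS10,FSV}. Our starting point is
the work of Thompson and Ford~\cite{TF1,TF2}, who argued from geodesic
deviation that fluctuations enhanced by squeezing leave the radiation
thermal. We replace their argument by a bound on the radiation itself,
valid for all time and without any symmetry.
Section~\ref{sec:evap} recalls the unperturbed problem, and
Section~\ref{sec:horizon} discusses earlier results and states ours. The
proof occupies Sections~\ref{sec:flux} and~\ref{sec:prop}. It is applied to
the three models of Thompson and Ford in Section~\ref{sec:enhanced}.

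\section{Black Hole Evaporation}
\label{sec:evap}

We first describe the Hawking effect in a form which is valid across the
future horizon. We set $G=c=\hbar=1$ and measure lengths in units of the
black hole mass $M$. Let $v$ be the advanced time, $t=v-r$, and
$r=|\mathbf{x}|$. The Schwarzschild metric is
\begin{equation}
 g_0=-dt^2+d\mathbf{x}\cdot d\mathbf{x}+\frac{2}{r}\,(dt+dr)^2 ,
\end{equation}
with determinant $-1$ and horizon at $r=2$. Write $f=1-2/r$ and
$r_*=r+2\ln|r/2-1|$. On functions $e^{-i\omega v}\,Y_{\ell m}\,w(r)/r$, the
wave operator $P_0=-\nabla^\mu\nabla_\mu$ reduces to
\begin{equation}
 \mathcal{L}=-\partial_r f\partial_r+2i\omega\,\partial_r
 +\frac{\ell(\ell+1)}{r^2}+\frac{2}{r^3}\,.
\end{equation}
For real $\omega\neq0$, the distributional solutions of $\mathcal{L}w=0$ are
spanned by one analytic solution and by
\begin{equation}
 w_\pm=(r-2\pm i0)^{4i\omega}\,[1+O(r-2)] ,
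\end{equation}
where the bracket is analytic. At large $r$ there are solutions
$w_{\rm in}\to1$ and $w_{\rm out}\sim e^{2i\omega r_*}$.

Let $w_I$ be the analytic solution, normalised to be $w_{\rm in}$ plus a
multiple of $w_{\rm out}$. Let $w_H$ be $w_+$ plus the multiple of $w_I$
which makes it proportional to $w_{\rm out}$ for $r>2$. With
\begin{equation}
 n_\pm=\pm2\omega\,(1-e^{\mp8\pi\omega})>0 ,
\end{equation}
define the modes
\begin{equation}
\fl u_I=\frac{e^{-i\omega v}\,Y_{\ell m}\,w_I}{r\sqrt{4\pi\omega}}
 \quad(\omega>0),\qquad
 u_H=\frac{e^{-i\omega v}\,Y_{\ell m}\,w_H}{r\sqrt{2\pi n_+}}
 \quad(\omega\neq0).
\end{equation}
The first have positive frequency on $\mathcal{I}^-$, and the second have
positive Kruskal frequency on the past horizon~\cite{Unruh,DR76}. Their
vacuum is the Unruh state, which describes the field $\phi_0$ long after the
collapse. Put $\phi_0(F)=\int\phi_0F\,d^4x$ and
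$\langle u,F\rangle=\int\bar uF\,d^4x$. The two-point function is determined,
by polarization, by
\begin{equation}
\fl W_0(F)=\langle\phi_0(F)^\dagger\phi_0(F)\rangle
 =\sum_{\ell m}\left[\int_0^\infty|\langle u_I,F\rangle|^2d\omega
 +\int_{-\infty}^\infty|\langle u_H,F\rangle|^2d\omega\right].
 \label{eq:W0}
\end{equation}

Particle numbers are special cases of this quantity. Fix a radius $R\geq5$.
For $r>R-1$, the positive frequency part of the $(\ell,m)$ component of the
field is
\[
 \int_0^\infty\frac{e^{-i\omega v}\,Y_{\ell m}}{r\sqrt{4\pi\omega}}\,
 (a_\omega w_{\rm in}+b_\omega w_{\rm out})\,d\omega ,
\]
where $b_\omega$ annihilates particles on $\mathcal{I}^+$. Let $q(\omega)$ be
a normalised wave packet in a fixed band $0<\omega_1\leq\omega\leq\omega_2$.
Choose smooth functions $F_\omega(r)$, supported in $R-1<r<R$, with
$\int F_\omega w_{\rm out}\,dr=1$ and $\int F_\omega w_{\rm in}\,dr=0$. Then
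$b(q)=\int\bar q\,b_\omega\,d\omega$ is the field smeared with
\begin{equation}
 F_q=\frac{\bar Y_{\ell m}}{r}\int\sqrt{\frac{\omega}{\pi}}\;
 \bar q(\omega)\,e^{i\omega v}F_\omega(r)\,d\omega . \label{eq:Fq}
\end{equation}
Hawking's result is that the mean number of particles in the packet is
\begin{equation}
 N_0(q)=W_0(F_q)=\int\frac{\Gamma_\ell(\omega)\,|q(\omega)|^2}
 {e^{8\pi\omega}-1}\,d\omega , \label{eq:Planck}
\end{equation}
where $\Gamma_\ell$ is the greybody factor. Throughout, $\|\cdot\|_s$ is the
Sobolev norm of $H^s(\mathbb{R}^4)$, which includes an integral over all
time. By Plancherel's theorem, each norm $\|F_q\|_s$ is bounded independently
of $q$.

We will need one fact about classical waves, the local energy decay estimate
of~\cite{MMTT,TT}, including its higher order version in~\cite{TT}. A weak
form suffices. On any bounded range $1/2\leq r\leq R'$, and for each integer
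$j\geq0$, the $H^j$ spacetime norm of the retarded solution of $P_0u=F$ is
bounded by a constant times the $H^{j+1}$ norm of a source $F$ in that range.
Fix a smooth cutoff $\chi_*(r)$, equal to $1$ for $r\leq10R$ and to $0$ for
$r\geq11R$, and write $[\psi]_s=\|\chi_*\psi\|_s$. Let $G_0$ be the
\emph{advanced} Green operator of $P_0$. If $F$ is supported in
$1\leq r\leq R$, then $G_0F$ vanishes for $r<1$, and duality gives
\begin{equation}
 [G_0F]_{-j-1}\leq C_j\,\|F\|_{-j}\,,\qquad j=0,1,2,\ldots
 \label{eq:LED}
\end{equation}
Positive norms of $G_0F$ of high order are infinite in general, because the
advanced solution piles up on the horizon with exponentially increasing
frequency. This is the transplanckian issue.

\section{Horizon Fluctuations}
\label{sec:horizon}

We can now ask what becomes of (\ref{eq:Planck}) when the geometry
fluctuates. Ford and Svaiter~\cite{FS97} estimated the effect of vacuum
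gravitons on the outgoing rays and found it small above the Planck mass.
Thompson and Ford~\cite{TF1,TF2} considered squeezed states. They solved the
geodesic deviation equation to first order in the metric perturbation, and to
lowest order in the affine length of a segment of the horizon. In that
approximation, the component of the separation vector which could cause
capture or premature ejection does not fluctuate. They inferred that the
radiation is robust, but did not calculate or bound its spectrum.

Barrab\`es, Frolov and Parentani~\cite{BFP99,BFP00} did calculate a spectrum,
to second order in an oscillation of the mass, for $s$-waves without
backscattering. Takahashi and Soda~\cite{TS10} found tree level corrections
due to cubic interactions. The derivation of Fredenhagen and
Haag~\cite{FH} and its recent extension to the whole state~\cite{GMS} require
the exterior to be exactly Schwarzschild after the collapse, and the rigorous
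construction of the Unruh state~\cite{DMP} is also for this metric.
Alves~\cite{Alves} has obtained error bounds on finite time windows for
spherically symmetric Vaidya metrics. We know of no earlier bound which holds
for all time in a persistently fluctuating geometry without symmetry.

By a \emph{fluctuation} we will mean a smooth symmetric tensor $h$ which
vanishes for $t\leq0$ and for $r\geq R-1$. Its size is
\begin{equation}
 \epsilon=\sup_{r\geq1/2}\ \max_{|\alpha|\leq d}\,
 |\partial^\alpha h_{\mu\nu}| ,
\end{equation}
in the Cartesian coordinates above, where $d$ is an integer. No field
equation is imposed, and $h$ may persist for ever. Put
\begin{equation}
 g=g_0+h,\qquad P=-\partial_\mu\sqrt{-g}\,g^{\mu\nu}\partial_\nu ,
 \qquad D=P-P_0 .
\end{equation}
Then $D$ is a real symmetric operator of second order with coefficients
$O(\epsilon)$. A curvature coupling would only add a potential
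$O(\epsilon)$, and may be included without changing the proof.

The field $\phi$ solves $P\phi=0$ and equals $\phi_0$ for $t<0$. Let $F$ be
smooth with compact support in $1\leq r\leq R$, and let $\psi$ be the
advanced solution of $P\psi=F$. For small $\epsilon$ the surfaces of constant
$r\in[1/2,1]$ are spacelike, so $\psi$ vanishes for $r<1$. The source
$F'=P_0\psi=F-D\psi$ is smooth and compactly supported. Since
$\phi=\phi_0-G^{\rm ret}D\phi_0$, with $G^{\rm ret}$ the retarded Green
operator of $P$, we have
\begin{equation}
\fl \psi=G_0F',\qquad \phi(F)=\phi_0(F'),\qquad
 W_g(F)\equiv\langle\phi(F)^\dagger\phi(F)\rangle=W_0(F') .
 \label{eq:Wg}
\end{equation}
The derivatives of $F'$ grow exponentially with the time of observation, so
a direct estimate of $W_0(F')$ is of no use. Our result is the following.

\begin{theorem}\label{thm}
Fix $R\geq5$ and an integer $n\geq1$. There are $d$, $\epsilon_0>0$ and $C$,
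depending only on $R$ and $n$, such that for every fluctuation with
$\epsilon\leq\epsilon_0$, and every test function $F$ supported in
$1\leq r\leq R$,
\begin{equation}
 \Bigl|W_g(F)-W_0(F)-\sum_{j=1}^{n-1}W^{(j)}(F)\Bigr|
 \leq C\,\epsilon^n\,\|F\|_{3n+1}^2 . \label{eq:main}
\end{equation}
Here $W^{(j)}(F)$ is a homogeneous polynomial of degree $j$ in $h$, and
$|W^{(j)}(F)|\leq C\epsilon^j\|F\|^2_{3j+1}$. In particular,
$|W_g(F)-W_0(F)|\leq C\epsilon\|F\|_4^2$.
\end{theorem}

The proof also shows that $W_0$ and $W_g$ are bounded by a constant times
$\|F\|_4^2$. The theorem thus extends by continuity to $F_q$. This function
still represents $b(q)$, because the metric is unchanged for $r>R-1$.

\begin{corollary}\label{cor}
For each $\ell$ and each frequency band there is a constant $C'$ such that,
for $\epsilon\leq\epsilon_0$, the mean number $N_g(q)$ of particles in any
normalised outgoing packet satisfies
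\begin{equation}
 \Bigl|N_g(q)-\int\frac{\Gamma_\ell(\omega)\,|q(\omega)|^2}
 {e^{8\pi\omega}-1}\,d\omega\Bigr|\leq C'\epsilon . \label{eq:N}
\end{equation}
It also has an expansion as in (\ref{eq:main}), uniformly in $q$.
\end{corollary}

The constant does not depend on the emission time or duration of the packet.
By polarization, the correlations $\langle b^\dagger b'\rangle$ and
$\langle bb'\rangle$ between packets are within $O(\epsilon)$ of their thermal
values as well. The state is Gaussian, so these determine all the higher
correlations.

\section{The Two-Point Function as a Flux}
\label{sec:flux}

In this section, we derive an exact expression for $W_g$ which requires no
control of the derivatives of $\psi$ on the horizon. It is based on a
splitting into positive and negative frequencies which is the same for all
the metrics considered. Such splittings underlie the microlocal form of the
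Hadamard condition~\cite{Radzikowski}, and related boundary pairings were used
to construct states by Vasy and Wrochna~\cite{VW}.

Since $\psi$ vanishes for $r<1$ and at late times, we may cut $h$ off in those
regions, changing $\epsilon$ by a fixed factor. We also smooth out $g_0$ in
$r<1/2$. We can then use the Weyl pseudodifferential calculus on
$\mathbb{R}^4$~\cite{Hormander}, with covectors $\xi=(\tau,\mathbf{k})$ and
symbol bounds uniform in $t$. Kernels are cut off close to the diagonal,
which changes an operator by a smoothing one. The microsupport of an operator
is the set outside which its symbol decays rapidly. Every estimate below
involves finitely many derivatives of the symbols, and $d$ is chosen large
enough for all of them. The sign $\lesssim$ denotes an inequality whose
constant is independent of $F$ and $h$, for $\epsilon$ small.

\subsection{Frequency Splitting}

Choose a stationary, spherically symmetric, future directed timelike vector
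field $\mathcal{N}$, equal to $\partial_t$ for $r\geq4$, and put
$\nu=-\xi_\mu\mathcal{N}^\mu/|\xi|$. There is a $\nu_0>0$ such that
$|\nu|\geq4\nu_0$ on the null covectors of $g$ for all small $\epsilon$. Let
$\Pi_0$ have a symbol which for $|\xi|\geq1$ is a smooth function of $\nu$,
equal to $1$ for $\nu\geq\nu_0$ and $0$ for $\nu\leq-\nu_0$. We take it to
commute with rotations and time translations, and to be a Fourier multiplier
for $r\geq4$. Let $\Theta$ be the exact projection onto time dependence
$e^{-i\omega t}$ with $\omega>0$. With a cutoff $\chi(r)$ equal to $1$ for
$r\leq R+1$ and $0$ for $r\geq R+2$, define
\begin{equation}
 \Pi=\chi\,\Pi_0+(1-\chi)\,\Theta .
\end{equation}
The operator $\Theta$ commutes with $P_0$ and with functions of $r$, and $D$
vanishes wherever $\chi\neq1$. Hence
\begin{equation}
 [P,\Pi]=\chi\,[P,\Pi_0]+[P_0,\chi]\,(\Pi_0-\Theta) . \label{eq:comm}
\end{equation}

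This commutator does not see high frequency null covectors. To be precise,
let $Z$ be stationary of order zero, with symbol $1$ for $|\nu|\leq2\nu_0$,
$r\leq R+3$, and with microsupport in $|\nu|\leq3\nu_0$, $r\leq R+4$. For a
fixed $s\geq4$, put $\|\psi\|_*=\|Z\psi\|_2+[\psi]_{-s}$. Then
\begin{equation}
\fl |\langle\psi_1,[P,\Pi]\psi_2\rangle|\lesssim\|\psi_1\|_*\|\psi_2\|_*\,,
 \qquad
 |\langle\psi_1,[D,\Pi]\psi_2\rangle|\lesssim
 \epsilon\,\|\psi_1\|_*\|\psi_2\|_*\,. \label{eq:formbound}
\end{equation}
Indeed, the first term in (\ref{eq:comm}) has order one and microsupport in
$|\nu|\leq\nu_0$. Multiplying it by $Z^\dagger$ on the left and $Z$ on the
right changes it only by a smoothing operator. The same applies to
$[D,\Pi]=\chi[D,\Pi_0]$, whose symbol is $O(\epsilon)$. In the second term we
may localise $\psi_2$ to $R<r<R+3$. There $\Pi_0-\Theta$ is, up to a smoothing
operator, a bounded Fourier multiplier which vanishes when both
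$|\nu|\geq\nu_0$ and $|\xi|\geq1$. It is unchanged if we insert on both sides a
smooth multiplier equal to $1$ on its support. We choose this to vanish for
$|\nu|\geq3\nu_0/2$, $|\xi|\geq2$, and the Cauchy--Schwarz inequality then
gives (\ref{eq:formbound}).

Finally, $P$ is uniformly elliptic on the microsupport of $Z$, so
\begin{equation}
 \|Z\psi\|_2\lesssim\|Z'P\psi\|_0+[\psi]_{-s} \label{eq:elliptic}
\end{equation}
for any fixed $Z'$ of order zero which is elliptic on that set.

\subsection{The Flux Formula}

We claim that
\begin{equation}
 i\,W_g(F)=\langle\psi,[P,\Pi]\psi\rangle+\langle\psi,\Pi F\rangle
 -\langle F,\Pi\psi\rangle . \label{eq:flux}
\end{equation}
To prove this, regard $\psi=G_0F'$ as a wave on Schwarzschild spacetime. By
(\ref{eq:LED}), $[\psi]_{-1}$ is finite, so we may expand
\[
 \psi=\sum_{\ell m}\int\frac{d\omega}{\sqrt{2\pi}}\,
 e^{-i\omega v}\,Y_{\ell m}\,\frac{w(r)}{r}\,.
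\]
For almost every $\omega$, the function $\mathcal{L}w$ is smooth with compact
support, $w$ vanishes for $r<1$, and $w$ is smooth for $r\neq2$. Moreover,
\begin{equation}
\fl w=\alpha_+w_++\alpha_-w_-+\mbox{smooth}\quad\mbox{near }r=2,
 \qquad w=c\,w_{\rm in}\quad\mbox{for }r>R . \label{eq:wform}
\end{equation}
The first form holds because the exponents $0$ and $4i\omega$ at $r=2$ do not
differ by an integer, so there is a smooth particular solution. The second
holds because $\psi$ vanishes at large $v$. Thus $w$ is the boundary value of
a function which is analytic for ${\rm Im}\,\omega<0$ and polynomially bounded
in $r$, whereas $w_{\rm out}$ grows exponentially there.

For two radial functions,
$\bar w_1\mathcal{L}w_2-\overline{\mathcal{L}w_1}\,w_2=i\,\partial_rJ$, where
\[
 J=2\omega\,\bar w_1w_2+if\,(\bar w_1w_2'-\bar w_1'w_2) .
\]
At large $r$, $J=2\omega$ for the pair $(w_{\rm in},w_{\rm in})$ and $J=0$ for
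$(w_{\rm out},w_{\rm in})$. As $r\to2$ from either side, $J\to-2\omega$ when
both functions are $|r-2|^{4i\omega}$. Cross terms between this power and a
smooth function tend to zero, and the smooth terms are continuous. Just
inside the horizon, $w_\pm\approx e^{\mp4\pi\omega}|r-2|^{4i\omega}$. Suppose
that $w_1$ and $w_2$ have the first form in (\ref{eq:wform}), and that one of
them vanishes for $r<1$. Integrating on each side of the horizon, we find
\begin{equation}
\fl (w_1,\mathcal{L}w_2)-(\mathcal{L}w_1,w_2)
 =i\,[\,J(\infty)+n_+\,\bar\alpha_{1+}\alpha_{2+}
 -n_-\,\bar\alpha_{1-}\alpha_{2-}\,] , \label{eq:Green}
\end{equation}
where $(\,,)$ is the inner product of $L^2(dr)$.

We use this identity three times. Taking $w_2=w$, and $w_1=w_H$ or $w_I$,
gives $(w_H,\mathcal{L}w)=in_+\alpha_+$ and $(w_I,\mathcal{L}w)=2i\omega c$.
Then (\ref{eq:W0}) and (\ref{eq:Wg}) become
\begin{equation}
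 W_g(F)=\sum_{\ell m}\int\left[\,n_+|\alpha_+|^2
 +\theta(\omega)\,2\omega|c|^2\,\right]d\omega , \label{eq:Wmodes}
\end{equation}
with $\theta$ the step function. Next, $\Pi$ preserves $\omega$, $\ell$ and
$m$. The singularities of $w_\pm$ lie at the covectors $\pm dr$ on the
horizon. These are null, and $\pm\nu>0$ on them because $\mathcal{N}^r<0$
there. Hence $\Pi w=\alpha_+w_++\mbox{smooth}$ near $r=2$, while
$\Pi w=\theta(\omega)w$ for $r>R+2$. With $w_1=w$ and $w_2=\Pi w$, the right
side of (\ref{eq:Green}) is therefore $i$ times the integrand of
(\ref{eq:Wmodes}). Summing over modes gives
\begin{equation}
 i\,W_g(F)=\langle\psi,[P_0,\Pi]\psi\rangle+\langle\psi,\Pi F'\rangle
 -\langle F',\Pi\psi\rangle . \label{eq:flux0}
\end{equation}
Plancherel's theorem applies to each term, since $\|\psi\|_*$ is finite by
(\ref{eq:elliptic}) and $F'$ is smooth.

Now substitute $F'=F-D\psi$. The operator $D$ is symmetric and has compact
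support in spacetime, so the terms containing it add up to
$\langle\psi,[D,\Pi]\psi\rangle$. This proves (\ref{eq:flux}). Together with
(\ref{eq:formbound}) and (\ref{eq:elliptic}), it implies
\begin{equation}
 W_g(F)\lesssim\Lambda^2,\qquad \Lambda\equiv\|F\|_4+[\psi]_{-4}\,.
 \label{eq:Lambda}
\end{equation}
The blueshifted part of $\psi$ enters only through a negative norm, in which
high frequencies are suppressed.

\section{Propagation through the Fluctuations}
\label{sec:prop}

It remains to control that negative norm. We will show that
\begin{equation}
 \|\chi\psi\|_{-1}\lesssim\|F\|_4\,. \label{eq:apriori}
\end{equation}
This does not follow by iterating (\ref{eq:LED}), because each iteration
loses three derivatives. We instead estimate $\psi$ along each type of light
ray, by positive commutator methods. The argument at the photon sphere is
adapted from Hintz and Vasy~\cite{HV}, and that at the horizon is the radial
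point estimate of Melrose and Vasy (see~\cite{Vasy}). Hintz~\cite{Hintz} treated
trapping for perturbations which decay in time. As ours do not, we give the
details.

By linearity we may take $F$, and hence $\psi$, to be real. Estimates on the
positive frequency null cone then imply those on the negative one. Let
$\beta(r)$ be a cutoff equal to $1$ for $|r-3|\leq1/4$ and supported in
$|r-3|<1/2$. Applying (\ref{eq:LED}) to $\partial_t^jF'$ shows that
$[\partial_t^j\psi]_{-1}$ is finite for every $j$. Since $\partial_t$ is
timelike for $r>2$, elliptic regularity makes every $\|\beta\psi\|_s$ finite.
We use only the finiteness of these norms, and not their size.

\subsection{Escaping Rays}

Followed into the future, a null geodesic of $g_0$ does one of three things.
It may \emph{escape}, by reaching $r<1$ or infinity. It may tend to the set
$K$ of circular orbits at $r=3$. Otherwise it is a horizon generator. We
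write $\mathcal{R}$ for the covectors of the generators, which are the
nonzero multiples of $dr$ at $r=2$.

We use propagation of singularities in the following
form~\cite{Hormander,Vasy}. Let $Z_1$ and $Z_2$ be stationary operators of
order zero. Suppose that every null geodesic of $g_0$ from the microsupport of
$Z_1$ reaches either $r<1$ or the elliptic set of $Z_2$ in the future, while
remaining in $r<9R$. Then, for $|s|\leq1$ and small $\epsilon$,
\begin{equation}
 \|Z_1\psi\|_s\lesssim\|Z_2\psi\|_s+\Lambda . \label{eq:POS}
\end{equation}
By compactness the time required is bounded, so the geodesics of $g$ have the
same property. The usual local estimate thus holds on each unit time
interval with a uniform constant. Squaring and summing over the intervals
gives (\ref{eq:POS}).

An outgoing ray from $r\leq R+3$ has impact parameter at most $2R$. We can
control such rays in the shell $6R<r<7R$ by means of the flux formula. For
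$r>R$, the function $\tilde w=e^{-i\omega r_*}w$ satisfies
\[
 \partial_{r_*}^2\tilde w+(\omega^2-V_\ell)\,\tilde w=0,\qquad
 V_\ell=f\left[\frac{\ell(\ell+1)}{r^2}+\frac{2}{r^3}\right].
\]
The potential decreases for $r>3$. Therefore
$|\partial_{r_*}\tilde w|^2+(\omega^2-V_\ell)|\tilde w|^2$ increases with $r$,
and by (\ref{eq:wform}) its limit is $2\omega^2|c|^2$. It follows that
$|w|^2\leq4|c|^2$ in the shell whenever $V_\ell(6R)\leq\omega^2/2$.

Let $Q$ be a symbol of order zero in $\omega$ and $\sqrt{\ell(\ell+1)}$,
supported where this condition holds and $|\omega|\geq1$. We take it equal to
$1$ when $\ell(\ell+1)/(6R)^2\leq\omega^2/4$ and $|\omega|\geq2$. For real
$\psi$, the sum $\sum_m|c|^2$ is even in $\omega$. If $\zeta_0(r)$ is a cutoff
supported in the shell, then (\ref{eq:Wmodes}) and (\ref{eq:Lambda}) give
\[
 \|\,|\partial_t|^{1/2}Q\,\zeta_0\psi\|_0^2\lesssim W_g(F)\lesssim\Lambda^2 .
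\]
The operator $Q$ is pseudodifferential in time and angle~\cite{Strichartz}.
Compose $Q\zeta_0$ with a cutoff to $|\xi|\lesssim|\tau|$ which is elliptic on
the null covectors. The result $Z_2$ is a pseudodifferential operator on
spacetime (\cite{Hormander}, Theorem 18.1.35). It is elliptic at a point of
each outgoing ray considered, and $\|Z_2\psi\|_{1/2}\lesssim\Lambda$. Hence
(\ref{eq:POS}) gives
\begin{equation}
 \|Z_1\psi\|_{1/2}\lesssim\Lambda \label{eq:escape}
\end{equation}
whenever $Z_1$ is microsupported in $r\leq R+3$ and all the null covectors in
its microsupport escape.

\subsection{The Photon Sphere}

Let $p$ be the principal symbol of $P$ and $H_p$ its Hamiltonian vector
field. We begin with an inequality which will be used twice, with $s=1/2$
and $s=-1$. Suppose that real symbols $a$, $\mu$, $b_i$ and $e$, of orders
$2s-1$, $2s-2$, $s$ and $s$, satisfy
\begin{equation}
 H_pa\geq\sum_ib_i^2-e^2+p\mu \label{eq:symbol}
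\end{equation}
for large $|\xi|$. Denote their operators by the corresponding capitals, and
let $\beta'(r)$ be a cutoff equal to $1$ near their supports. If
$\|\beta'\psi\|_s$ is finite, then
\begin{equation}
 \sum_i\|B_i\psi\|_0^2\lesssim\|E\psi\|_0^2+\Lambda^2
 +\|\beta'\psi\|_{s-1}^2\,. \label{eq:FP}
\end{equation}
To see this, note that the Weyl symbol of $P$ is $p$ plus a term of order
zero. Up to errors of order $2s-2$, the symbols $H_pa$, $b_i^2$, $e^2$ and
$p\mu$ are therefore those of $i[P,A]$, $B_i^2$, $E^2$ and the symmetrised
product of $P$ with the operator of $\mu$. Since $P\psi=F$, the first and last
of these have expectation values in $\psi$ which are $O(\Lambda^2)$. The
integration by parts in $t$ is justified by a cutoff on a scale $T$, whose
commutator contributes $O(1/T)$. The Fefferman--Phong inequality
(\cite{Hormander}, Section 18.6) says that a nonnegative symbol of order $2s$
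gives an operator bounded below by one of order $2s-2$. Applied to
(\ref{eq:symbol}), it yields (\ref{eq:FP}).

We will take $a=\varpi\,a_0(t,\mathbf{x},\mathbf{k})$. Here $0\leq\varpi\leq1$
is a stationary cutoff, equal to $1$ near the positive frequency cone for
large $|\xi|$, and supported where $|\mathbf{k}|$ and $\partial_\tau p$ are
comparable to $|\xi|$. A symbol which vanishes on $p=0$ is a multiple of $p$,
so
\begin{equation}
 H_pa=\varpi\,(\partial_\tau p)\,\dot a_0+p\mu , \label{eq:Hp}
\end{equation}
where the dot is the $t$-derivative along the positive frequency rays of $g$.

Consider first the rays of $g_0$ near $K$. Let $L$ be the angular momentum
and $k_*$ the momentum conjugate to $r_*$, so that
$\tau^2=k_*^2+L^2f/r^2$. Define
\[
 y(r)=(r-3)\sqrt{\frac{r+6}{27r^3}}\,,\qquad z_\pm=\frac{k_*}{L}\mp y ,
\]
so that $y^2=1/27-f/r^2$. Hamilton's equations give
\begin{equation}
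 \dot z_\pm=\mp\gamma\,z_\pm ,
\end{equation}
where $\gamma(z_+,z_-)>0$ is $(L/|\tau|)\,dy/dr_*$ times the derivative of
Schwarzschild time with respect to $t$. The set $K$ is $z_+=z_-=0$, and the
Poisson bracket there is $\{z_+,z_-\}=2fy'/L\neq0$. Nearby rays with
$z_-\neq0$ escape.

The remaining coordinates of a ray form the frame $\Omega\in SO(3)$ defined by
$\mathbf{x}$ and the tangential part of $\mathbf{k}$. They obey
$\dot\Omega=\kappa(z_+,z_-)X$, where $X$ generates the geodesic flow of the
unit sphere and $\kappa$ is smooth. The three generators $X_i$ of rotations
commute with $X$ and span the tangent spaces of $SO(3)$. Fix a small
$\delta$ such that $\partial(\gamma z_\pm)/\partial z_\pm>0$ for
$|z_+|,|z_-|\leq\delta$.

The fluctuation adds terms to these equations which are $O(\epsilon)$,
together with $d-1$ derivatives. We now show that the surfaces $z_\pm=0$ are
deformed only by $O(\epsilon)$, for all time, as in the theory of normal
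hyperbolicity~\cite{Fenichel}. The graph $z_+=\lambda(t,\Omega,z_-)$ is
invariant if
\begin{equation}
\fl \mathcal{T}\lambda\equiv\bigl[\partial_t+\kappa X+\gamma z_-\partial_{z_-}
 +O(\epsilon)\,\partial_{\Omega,z_-}\bigr]\lambda=-\gamma\lambda+O(\epsilon),
 \label{eq:graph}
\end{equation}
with coefficients evaluated on the graph. We solve this by characteristics,
starting from $\lambda=0$ at $t=0$. The flow leaves through $|z_-|=\delta$, so
no boundary data are needed.

Let $\lambda_{\alpha j}=X^\alpha\partial_{z_-}^j\lambda$, where $X^\alpha$ is a
product of the $X_i$ and $|\alpha|+j\leq d-1$. Let $S$ be the supremum of all
these up to a given time, and $S_j$ the supremum of those with at most $j$
derivatives in $z_-$, with $S_{-1}=0$. While $S\leq\delta/2$,
differentiation of (\ref{eq:graph}) gives
\[
 \mathcal{T}\lambda_{\alpha j}
 =-\bigl[\gamma+j\,\partial_{z_-}(\gamma z_-)\bigr]\lambda_{\alpha j}
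 +O(S_{j-1})+O(\epsilon+S^2).
\]
Here we used that the unperturbed coefficients depend on $\Omega$ only through
$\lambda$, and that $[X_i,X]=0$. The bracket has a positive lower bound.
Integration along characteristics gives $S_j\lesssim S_{j-1}+\epsilon+S^2$,
and induction on $j$ gives $S\lesssim\epsilon+S^2$. By continuity,
$S\lesssim\epsilon$ for all time. In particular the characteristics never
cross, so $\lambda$ exists globally and is smooth. Its time derivatives are
bounded by means of (\ref{eq:graph}).

Put $\tilde z_+=z_+-\lambda$. Define $\tilde z_-$ by the time reversed
construction, starting after $h$ has been cut off. The derivative of
$\tilde z_\pm$ along the rays of $g$ vanishes where $\tilde z_\pm$ does.
Taylor's formula thus gives
\begin{equation}
 \frac{d\tilde z_\pm}{dt}=\mp\gamma_\pm\,\tilde z_\pm\,,\qquad
 \tilde z_\pm=z_\pm+O(\epsilon),
\end{equation}
with $\gamma_\pm$ bounded below by a positive constant.

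Let $\zeta(z)$ be a cutoff which is nonincreasing in $|z|$, equal to $1$ for
$|z|\leq\delta/4$ and to $0$ for $|z|\geq\delta/2$. Write
$\zeta_\pm=\zeta(\tilde z_\pm)$, and choose
\[
 a_0=\zeta_+\zeta_-\,(1-\tilde z_+^2+\tilde z_-^2) .
\]
Then
\begin{eqnarray*}
 \dot a_0&=&2\zeta_+\zeta_-\,(\gamma_+\tilde z_+^2+\gamma_-\tilde z_-^2)\\
 &&+\,(1-\tilde z_+^2+\tilde z_-^2)\,
 (-\gamma_+\tilde z_+\zeta_+'\zeta_-+\gamma_-\tilde z_-\zeta_-'\zeta_+) .
\end{eqnarray*}
The term containing $\zeta_+'$ is nonnegative. The term containing $\zeta_-'$
is supported in $|z_-|\geq\delta/8$, where the rays escape. By (\ref{eq:Hp}),
the inequality (\ref{eq:symbol}) holds with $s=1/2$, with $b_\pm$ a small
constant times $|\xi|^{1/2}\varpi\zeta_+\zeta_-\tilde z_\pm$, and with a
stationary $e$ to which (\ref{eq:escape}) applies. Hence
\begin{equation}
 \|B_+\psi\|_0+\|B_-\psi\|_0\lesssim\Lambda+\|\beta\psi\|_{-1/2}\,.
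 \label{eq:Bpm}
\end{equation}

Both $b_\pm$ vanish on the trapped rays, but their Poisson bracket does not.
It has order zero and is bounded away from zero on a fixed neighbourhood of
$K$. Let $Z_K$ be stationary, of order zero, microsupported in this
neighbourhood and elliptic on the positive frequency part of $K$.
G{\aa}rding's inequality gives
\begin{eqnarray*}
 \|Z_K\psi\|_0^2&\lesssim&|\langle Z_K\psi,[B_+,B_-]Z_K\psi\rangle|
 +\|\beta\psi\|_{-1/2}^2\\
 &\lesssim&\|B_+Z_K\psi\|_0\,\|B_-Z_K\psi\|_0+\|\beta\psi\|_{-1/2}^2\,.
\end{eqnarray*}
The commutators $[B_\pm,Z_K]$ have order $-1/2$, so (\ref{eq:Bpm}) implies
$\|Z_K\psi\|_0\lesssim\Lambda+\|\beta\psi\|_{-1/2}$.

Every ray over the support of $\beta$ either escapes or tends to $K$. Thus
(\ref{eq:POS}) and (\ref{eq:escape}) give
$\|\beta\psi\|_0\lesssim\Lambda+\|\beta\psi\|_{-1/2}$. By interpolation, the
last term is at most an arbitrarily small multiple of $\|\beta\psi\|_0$ plus a
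multiple of $\Lambda$. Therefore $\|\beta\psi\|_0\lesssim\Lambda$. One more
use of (\ref{eq:POS}) shows that
\begin{equation}
 \|Z_1\psi\|_0\lesssim\Lambda \label{eq:offR}
\end{equation}
for every stationary $Z_1$ of order zero whose microsupport lies in
$r\leq R+3$ and avoids $\mathcal{R}$.

\subsection{The Horizon}

Along a Schwarzschild generator, the frequency is redshifted at the rate of
the surface gravity, $d\ln|\mathbf{k}|/dt=-1/4$. For small $\epsilon$, this
derivative is at most $-1/8$ for the rays of $g$ in a fixed conic
neighbourhood of $\mathcal{R}$. Let $\zeta_R$ be a stationary cutoff of order
zero supported there, equal to $1$ near the positive frequency part of
$\mathcal{R}$. With $a_0=\zeta_R^2\,|\mathbf{k}|^{-3}$, we have
\[
 \dot a_0\geq\frac{3}{8}\,\zeta_R^2\,|\mathbf{k}|^{-3}
 +2\zeta_R\dot\zeta_R\,|\mathbf{k}|^{-3} ,
\]
and the last term is supported away from $\mathcal{R}$. So (\ref{eq:symbol})
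holds with $s=-1$, with $b$ elliptic on the positive frequency part of
$\mathcal{R}$, and with an $e$ to which (\ref{eq:offR}) applies. We do not
need to locate the event horizon of $g$. Combining (\ref{eq:FP}) with
(\ref{eq:offR}) gives
\[
 \|\chi\psi\|_{-1}\lesssim\Lambda+\|\chi\psi\|_{-2}\,,
\]
and interpolation removes the last term.

On the other hand, $\psi=G_0(F-D\psi)$, so (\ref{eq:LED}) with $j=3$ gives
\[
 \Lambda\lesssim\|F\|_4+\|D\psi\|_{-3}
 \lesssim\|F\|_4+\epsilon\,\|\chi\psi\|_{-1}\,.
\]
For small $\epsilon$ these two inequalities prove (\ref{eq:apriori}). They
also give $\Lambda\lesssim\|F\|_4$, and hence $W_g(F)\lesssim\|F\|_4^2$.

\subsection{Expansion in the Fluctuation}

We can now complete the proof of Theorem~\ref{thm}. Define
\[
 \psi_j=(-G_0D)^jG_0F,\qquad\tilde\psi_j=(-G_0D)^j\psi ,
\]
so that $\psi=\psi_0+\cdots+\psi_{n-1}+\tilde\psi_n$ exactly. By
(\ref{eq:LED}), each factor $G_0D$ costs three derivatives and gains a factor
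$\epsilon$. Starting from (\ref{eq:LED}) for $\psi_0$ and from
(\ref{eq:apriori}) for $\psi$, we obtain
\begin{equation}
 [\psi_j]_{-3j-1}+[\tilde\psi_j]_{-3j-1}\lesssim\epsilon^j\,\|F\|_4\,,
 \qquad 0\leq j\leq n . \label{eq:Dyson}
\end{equation}

Take $s=3n+1$ in the definition of $\|\cdot\|_*$. Choose operators
$Z^{(0)},\ldots,Z^{(n)}=Z$ of order zero, microsupported in $|\nu|<4\nu_0$,
each with symbol $1$ near the microsupport of the next. Since
$P_0\tilde\psi_j=-D\tilde\psi_{j-1}$, the elliptic estimate
(\ref{eq:elliptic}) for $P_0$ gives
\[
 \|Z^{(j)}\tilde\psi_j\|_2\lesssim\epsilon\,\|Z^{(j-1)}\tilde\psi_{j-1}\|_2
 +\epsilon\,[\tilde\psi_{j-1}]_{-s}+[\tilde\psi_j]_{-s}\,.
\]
The same estimate for $P$ gives $\|Z^{(0)}\psi\|_2\lesssim\|F\|_4$. The
$\psi_j$ are treated in the same way, and by induction
\begin{equation}
 \|\psi_j\|_*+\|\tilde\psi_j\|_*\lesssim\epsilon^j\,\|F\|_4\,.
 \label{eq:Dyson2}
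\end{equation}

Insert the expansion of $\psi$, together with $P=P_0+D$, into
(\ref{eq:flux}). The terms without $D$ sum to $iW_0(F)$, by the same formula
with $h=0$. By (\ref{eq:formbound}) and (\ref{eq:Dyson2}), a commutator term
with $j$ factors of $D$ is $O(\epsilon^j\|F\|_4^2)$. By (\ref{eq:Dyson}), each
of the other terms with $j$ factors is $O(\epsilon^j\|F\|_{3j+1}^2)$, since
$\Pi$ acts there as the local operator $\chi\Pi_0$. All terms containing
$\tilde\psi_n$ have at least $n$ factors. Finally, expand the coefficients of
$D$ by Taylor's formula in $h$, and let $iW^{(j)}$ be the sum of the terms of
degree $j$. The estimates just used apply to each Taylor term and remainder,
with the corresponding power of $\epsilon$. This proves (\ref{eq:main}), and
Corollary~\ref{cor} follows on taking $F=F_q$.

\section{Enhanced Horizon Fluctuations}
\label{sec:enhanced}

We now apply the theorem to the three models of~\cite{TF1,TF2}, in which wave
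packet modes in squeezed vacuum states are sent into the black hole. A mode
with squeeze parameter $\rho_j\gg1$ has one quadrature of size $e^{\rho_j}$
and one of size $e^{-\rho_j}$. As in that work, we keep only the large
quadratures of the excited modes. They commute, and may be written as
multiples of independent standard Gaussian variables $X_j$. The metric is then
a classical random field. We also multiply $h$ by a fixed smooth cutoff to
$t>0$ and $r<R-1$, which leaves it unchanged near the horizon after the
initial time. These two steps define the models, and no further approximation
is made.

For active fluctuations, $h=\sum_jX_jh_j$. Take $d$ and $\epsilon_0$ from the
theorem with $n=2$, and define
\begin{equation}
 \sigma^2=\sup_x\ \max_{|\alpha|\leq d+3}\,
 \langle|\partial^\alpha h_{\mu\nu}(x)|^2\rangle ,
\end{equation}
where brackets now denote the ensemble average. Suppose that the fluctuation
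lasts for a time $T$. On each unit time interval, Sobolev's inequality bounds
its size by a Hilbert space norm of a Gaussian vector, whose mean square is
$O(\sigma^2)$. Such a norm has Gaussian tails. Adding the probabilities for
the intervals gives
\begin{equation}
\fl {\rm Prob}(\epsilon>a)\lesssim(T+2)\,e^{-a^2/C\sigma^2},\qquad
 \langle\epsilon^2\rangle\lesssim\sigma^2\ln(T+2) . \label{eq:tail}
\end{equation}
We condition on $\epsilon\leq\epsilon_0$. The excluded event is exponentially
rare when $\sigma^2\ln(T+2)$ is small, and some such exclusion is unavoidable,
because a Gaussian metric is not always Lorentzian. The conditioned ensemble
is symmetric under $h\to-h$, so $W^{(1)}$ has mean zero. Therefore
\begin{equation}
\fl |\langle N_g\rangle-N_0|\lesssim\sigma^2\ln(T+2),\qquad
 \langle(N_g-N_0)^2\rangle\lesssim\sigma^2\ln(T+2), \label{eq:mean}
\end{equation}
uniformly over the packets of Corollary~\ref{cor}. The duration enters only
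through the chance of a large excursion.

\subsection{Scalar Graviton Model}

Here $h=\Phi g_0$, where $\Phi$ is a free scalar field multiplied by the
Planck length $\ell_P$. Consider packets of bounded angular momentum, with
frequency of order $1/M$ and bandwidth $\Delta\omega$. Restoring $M$, their
normalisation gives
\begin{equation}
 \sigma^2\lesssim\sum_j\frac{e^{2\rho_j}\,\ell_P^2\,\Delta\omega}{M}\,.
 \label{eq:sigma}
\end{equation}
This is the combination which Thompson and Ford found for the fractional
variance of the squared separation of nearby rays. Equation~(\ref{eq:mean})
shows that it also bounds the change in the mean spectrum, up to a logarithm.
The sum need only run over frequency bands and angular modes. By Parseval's
identity, sending in all the successive packets of a band with the same
squeezing does not increase the bound.

\subsection{Graviton Model}

Now each $h_j$ is a linearized gravitational wave packet, in any gauge which
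is regular across the future horizon. These waves break spherical symmetry
and perturb the photon sphere, so the full strength of
Section~\ref{sec:prop} is needed. Equations~(\ref{eq:tail}) and
(\ref{eq:mean}) apply without change, and $\sigma$ is again proportional to
$\ell_Pe^{\rho}$ for a common squeeze parameter $\rho$. The number $N_g$ is
unchanged by diffeomorphisms which are the identity for $t<0$ and for
$r>R-1$.

\subsection{Passive Fluctuation Model}

In this case the metric responds to the stress tensor of a squeezed scalar
field. For a finite set of packets with a common squeeze parameter,
\[
 h=\frac{\ell_P^2\,e^{2\rho}}{M^2}\sum_{j,k}X_jX_k\,h_{jk}\,.
\]
We assume that the classical responses $h_{jk}$, which include the absorbed
mass, have bounded derivatives in the chosen gauge. The mean of $h$ no longer
vanishes, so we use (\ref{eq:N}). Conditioning as before, we find
\begin{equation}
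\fl |\langle N_g\rangle-N_0|\lesssim\frac{\ell_P^2\,e^{2\rho}}{M^2}\,,\qquad
 \langle(N_g-N_0)^2\rangle\lesssim\frac{\ell_P^4\,e^{4\rho}}{M^4}\,,
\end{equation}
with constants depending on the $h_{jk}$ but not on the time of observation.
The bound on the variance is of higher order in $\ell_P$ than in the active
models, as it is for geodesic deviation~\cite{TF1}. The bounds on the mean
spectrum, however, are of the same order in all three models.

\section{Summary and Discussion}
\label{sec:final}

We have proved that Hawking radiation depends stably on the geometry near the
black hole. A fluctuation of size $\epsilon$ changes the two-point function,
and the occupation numbers of outgoing packets, by $O(\epsilon)$ for all time.
Every order of perturbation theory is likewise uniformly bounded. The
threshold $\epsilon_0$ is independent of the ratio of $M$ to the Planck mass,
so the result covers fluctuations far above the vacuum level.

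The argument of Thompson and Ford relied on the absence, at lowest order, of
fluctuations which capture or eject the outgoing modes. That condition turns
out to be unnecessary. An oscillating mass displaces the horizon by an amount
of order $\epsilon M$~\cite{BFP00}, which is vastly greater than the distance
of the late modes from it, and the theorem still applies. The reason is
visible in (\ref{eq:flux}). At high frequency, positive and negative
frequencies propagate separately in every nearby metric, and the
Klein--Gordon norm of each is conserved. Where the blueshifted wave lies is
then immaterial.

Several limitations should be noted. The constants $d$, $\epsilon_0$ and $C$
have not been evaluated, and the numbers of derivatives are surely not
optimal. The first power of $\epsilon$ in (\ref{eq:N}) is not expected to be
improvable, since a static perturbation can change the surface gravity at that
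order. The fluctuation is confined within an arbitrary but fixed radius. It
must also remain small, which excludes a large accumulated change of mass, or
the large displacement of the black hole studied by
Flanagan~\cite{Flanagan}. Finally, the geometry is classical and does not
react to the radiation. Vacuum fluctuations of arbitrarily short wavelength,
and the gravitational interactions considered by Parentani~\cite{Parentani},
lie outside the theorem. Within these limits, the transplanckian modes do not
amplify horizon fluctuations at any order.

\end{document}
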